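\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage{geometry}
\def\id{\mathrm{id}}
\def\pre{\mathrm{pre}}
\def\post{\mathrm{post}}
\def\RB{\mathrm{RB}}
\def\As{\mathrm{As}}
\def\gr{\mathrm{gr}\,}
\def\Ab{\mathrm{Ab}\,}

\begin{document}

\begin{center}
{\Large
Universal enveloping Rota--Baxter algebras of pre- and
postassociative algebras as free products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Gubarev's theorem on linear bases of the universal
enveloping Rota--Baxter algebras of preassociative and postassociative algebras.
In both cases the envelope is a free product of associative algebras,
and its Rota--Baxter operator is the inverse of a unitriangular derivation.
The answer to the question of Li Guo on PBW-pairs follows.
\end{abstract}

\section*{Introduction}

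A Rota--Baxter algebra (RB-algebra) of weight $\lambda$ is, in this article,
an associative algebra over a field $\Bbbk$ with a linear operator $R$
(an RB-operator) such that
\begin{equation}\label{eq:RB}
R(x)R(y) = R(R(x)y + xR(y) + \lambda xy)
\end{equation}
for all $x,y$. The identity goes back to G. Baxter \cite{Baxter}.

Preassociative (dendriform) algebras are due to J.-L. Loday \cite{Loday},
and postassociative (tridendriform) algebras to J.-L. Loday and M. Ronco \cite{LR04}.
Every RB-algebra of weight zero is preassociative (M. Aguiar \cite{Aguiar}),
and every RB-algebra of nonzero weight is postassociative
(K. Ebrahimi-Fard \cite{Fard}). In the opposite direction,
K. Ebrahimi-Fard and L. Guo \cite{FardGuo} attached to a pre- or postassociative
algebra $C$ its universal enveloping RB-algebra $U_{\RB}(C)$.

In 2010, Y. Chen and Q. Mo \cite{ChenMo} showed that the map $C\to U_{\RB}(C)$
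is injective for preassociative $C$ in characteristic zero.
V. Gubarev and P. Kolesnikov \cite{GubKol} proved injectivity in general.
This left two problems, which originate in the book of L. Guo \cite{Guo}.

\textbf{Problem 1}. Find a linear base of $U_{\RB}(C)$.

\textbf{Problem 2}. Decide whether the Poincar\'e--Birkhoff--Witt (PBW) property holds
for the pairs of varieties $(\RB\As,\pre\As)$ and $(\RB_\lambda\As,\post\As)$, $\lambda\neq0$.

In 2017, V. Gubarev \cite{Gub} solved both. He proved that certain
explicit monomials, the $E$-words, form a base of $U_{\RB}(C)$, and deduced that the
second pair is a PBW-pair while the first is not. His proof defines a product of $E$-words
by a nested induction and verifies its associativity case by case,
once for each variety.

In 2019, V. Dotsenko \cite[Theorem 1]{Dots} obtained a functorial PBW theorem for postassociative
algebras in characteristic zero. His argument uses an operadic rewriting system with
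eleven rules (part of the confluence check is omitted there), the dimensions of the Koszul dual operad,
and a freeness criterion for modules over operads. It does not treat $E$-words
and gives no base in the preassociative case.

Here we prove Gubarev's theorem in full, for both varieties at once and over any field.
Instead of fixing $R$ and constructing the product, we fix the product and construct $R$.
We take a free product $U$ of two associative algebras and a derivation $d$ from
a subalgebra of $U$ to $U$. Leading words show that $d$ is bijective, and we put $R=d^{-1}$.
Associativity and \eqref{eq:RB} then hold automatically, and there are no
compositions or ambiguities to resolve. We use only linear algebra and the usual base of a free product.

The $E$-words, the algebra $A$ of \S1.4 and the example in \S2 are taken from \cite{Gub}.
The bimodule of \S1.4 is used in \cite{BGN}, and in the postassociative case the algebra $D$
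is the double from \cite{GubKol}. It is well known that the inverse of a derivation of weight $\lambda$
\cite{GuoKeigher} is an RB-operator, see \cite[\S4.6]{GubUnital}.
The search for a free product was suggested by the theorem of Loday and Ronco \cite{LR98}
that the free preassociative algebra on one generator is free as an associative algebra.

Notation is fixed in \S1. In \S2 we construct $U_{\RB}(C)$, which already solves both
problems. In \S3 a change of base gives the $E$-words.

\section{Preliminaries}

Algebras are not assumed to have a unit. We write $\Bbbk X$ for the linear span of $X$
and $\As\langle X\rangle$ for the free associative algebra on $X$.

\subsection{Preassociative and postassociative algebras}

A postassociative algebra has three bilinear operations $\succ,\prec,\cdot$ which,
with $a\circ b = a\succ b + a\prec b + a\cdot b$, satisfy
\begin{equation}\label{eq:pre}
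\begin{gathered}
(a\circ b)\succ c = a\succ(b\succ c),\quad
(a\succ b)\prec c = a\succ(b\prec c),\\
(a\prec b)\prec c = a\prec(b\circ c),
\end{gathered}
\end{equation}
\begin{equation}\label{eq:post}
\begin{gathered}
(a\succ b)\cdot c = a\succ(b\cdot c),\quad
(a\prec b)\cdot c = a\cdot(b\succ c),\\
(a\cdot b)\prec c = a\cdot(b\prec c),\quad
(a\cdot b)\cdot c = a\cdot(b\cdot c).
\end{gathered}
\end{equation}
A preassociative algebra has only $\succ,\prec$ and satisfies \eqref{eq:pre}
with $a\circ b = a\succ b + a\prec b$.
In either case the sum of the axioms says that $\circ$ is associative.

An RB-algebra of weight $0$ is preassociative under $x\succ y = R(x)y$, $x\prec y = xR(y)$.
An RB-algebra of weight $1$ is postassociative under these operations and $x\cdot y = xy$.
Any nonzero weight is reduced to $1$ by passing to $\lambda^{-1}R$.

From now on, $C$ is either a preassociative algebra and $\lambda=0$,
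or a postassociative algebra and $\lambda=1$. The universal enveloping algebra
$U_{\RB}(C)$ is an RB-algebra of weight $\lambda$ with a homomorphism $C\to U_{\RB}(C)$
such that every homomorphism from $C$ to an RB-algebra $Z$ of weight $\lambda$
extends uniquely to a homomorphism of RB-algebras $U_{\RB}(C)\to Z$.

\subsection{PBW-pair of varieties}

Let $F_n\subseteq U_{\RB}(C)$ be spanned by the monomials built from at most $n$
elements of $C$ by means of the product and $R$, and let $\gr U_{\RB}(C)$ be the
associated graded RB-algebra. Let $\Ab C$ be the space $C$ with zero operations.
The pair of varieties is a PBW-pair \cite{PBW} if
$\gr U_{\RB}(C)\cong U_{\RB}(\Ab C)$ for all $C$.

\subsection{Derivation of weight $\lambda$}

Let $P$ be a subalgebra of an associative algebra $U$.
A linear map $d\colon P\to U$ is a derivation of weight $\lambda$ if
\begin{equation}\label{eq:der}
d(pq) = p\,d(q) + d(p)q + \lambda d(p)d(q),\quad p,q\in P.
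\end{equation}
Equivalently, $p\mapsto p+\varepsilon d(p)$ is a homomorphism from $P$ to
$U\otimes\Bbbk[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$.
If $d$ is bijective, then $R = d^{-1}$ is an RB-operator of weight $\lambda$ on $U$:
put $p = R(x)$, $q = R(y)$ in \eqref{eq:der} and apply $R$.

\subsection{The algebras $A$ and $D$}

Fix a base $B$ of $C$. Let $\hat C = \{\hat a\mid a\in C\}$ be a copy of the associative
algebra $(C,\circ)$, with base $\hat B$. Identities \eqref{eq:pre} say that $C$ is a
$\hat C$-bimodule under
$$
\hat a\,b = a\succ b,\qquad a\,\hat b = a\prec b.
$$
If $C$ is postassociative, put $A = (C,\cdot)$. If $C$ is preassociative, put
$$
A = C\oplus (C\otimes_{\hat C}C)\oplus\dots
  = \As\langle B\mid (a\prec b)c = a(b\succ c),\ a,b,c\in B\rangle .
$$
Then $A$ is an associative algebra and a $\hat C$-bimodule, and
$$
(\hat ax)y = \hat a(xy),\quad (x\hat a)y = x(\hat ay),\quad (xy)\hat a = x(y\hat a),
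\qquad x,y\in A.
$$
In the first case this is \eqref{eq:post}; in the second it holds as for the tensor
powers of any bimodule. Hence $D = \hat C\oplus A$ is an associative algebra.
By the definition of $\circ$, the map $\hat a\mapsto a$ is a derivation $\hat C\to D$ of weight $\lambda$.

Fix any base $E_0$ of $A$ containing $B$; in the postassociative case $E_0=B$.
Then $E_0\cup\hat B$ is a base of $D$.

\section{Universal enveloping Rota--Baxter algebra as a free product}

Call the elements of $E_0\cup\hat B$ {\it simple letters}.
We define a set $T$ of further letters, called {\it brackets},
and a set $W$ of {\it reduced words} by a joint induction.

{\sc Definition}.
A reduced word is a nonempty word in the alphabet $E_0\cup\hat B\cup T$
with no two simple letters adjacent. It is {\it pure} if all its letters lie in $\hat B\cup T$.
Each reduced word $w$ gives one new letter $[w]\in T$, unless $w$ has one of the forms

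(i) $t_1\dots t_k\,b\,q$, where $k\geq0$, $t_i\in T$, $b\in B$, and $q$ is pure or empty;

(ii) $vt$, where $v$ is nonempty and $t\in T$.

\smallskip
Consider the free products of associative algebras
$$
U = D * \As\langle T\rangle\ \supseteq\ P = \hat C * \As\langle T\rangle .
$$
The reduced words form a base of $U$, and the pure words form a base of $P$.
Words are multiplied by concatenation; if two simple letters meet, they are multiplied in $D$.
A homomorphism from a free product may be prescribed on each factor separately.
So, by \S1.3 and \S1.4, there is a unique derivation $d\colon P\to U$ of weight $\lambda$ with
$$
d(\hat b) = b,\qquad d([w]) = w.
$$

{\bf Theorem 1}.
The map $d$ is bijective, and $U$ with the operator $R = d^{-1}$ is the universal enveloping
RB-algebra of $C$. Thus the reduced words, read with $\hat b = R(b)$ and $[w] = R(w)$,
form a linear base of $U_{\RB}(C)$.

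\smallskip
For a pure word $p$, define a reduced word $\varphi(p)$ as follows.
If some letter of $p$ lies in $\hat B$, erase the hat of the leftmost such letter.
Otherwise $p = [w]t_2\dots t_k$ with $t_i\in T$, and we put $\varphi(p) = wt_2\dots t_k$.

{\bf Lemma 1}.
The map $\varphi$ is a bijection from the set of pure words onto $W$.

{\sc Proof}.
The pure words with a letter in $\hat B$ correspond bijectively to the words of the form (i).
Every reduced word factors uniquely as $wt_2\dots t_k$ with $k\geq1$, $t_i\in T$, and $w$
a reduced word not of the form (ii): here $w$ ends at the last simple letter, or is the first letter if
there are no simple ones. The whole word has the form (i) if and only if $w$ does.
So the words not of the form (i) correspond bijectively to the words $[w]t_2\dots t_k$. \qed

\smallskip
Define the {\it size} by $|e| = 1$ for $e\in E_0$, $|\hat b| = 2$, and $|[w]| = |w|+1$;
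the size of a word is the sum of the sizes of its letters.
Since $A$ is an ideal and $\hat C$ is a subalgebra of $D$,
\begin{equation}\label{eq:drop}
\mbox{multiplying two simple letters strictly lowers the total size.}
\end{equation}
The {\it rank} of a reduced word $w$ with letters $z_1,\dots,z_k$ is the sequence
$$
(|w|,\ \beta(w),\ -|z_1|,\ \dots,\ -|z_k|),
$$
where $\beta(w)$ is the number of brackets in $w$, nested ones included.
Ranks are compared lexicographically. Words of bounded size have only finitely many ranks.

{\bf Lemma 2}.
For a pure word $p$, the difference $d(p)-\varphi(p)$ is a linear combination of
reduced words of lower rank than $\varphi(p)$.

{\sc Proof}.
Let $p = z_1\dots z_k$. By \eqref{eq:der}, $d(p)$ is the sum of the products
$z_1\dots d(z_i)\dots z_k$ and of terms in which $d$ is applied to several letters.
As $|d(z_i)| = |z_i|-1$, the latter terms involve only words of size less than $|p|-1$.
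By \eqref{eq:drop}, so do the products in which two simple letters meet.

Each remaining term is a reduced word of size $|p|-1$, obtained from $p$
by erasing one hat or opening one bracket, and $\varphi(p)$ is among them.
Erasing a hat gives a higher rank than opening a bracket, because it does not lower $\beta$.
Now compare two operations of the same kind, at positions $i<j$.
Both results begin with $z_1\dots z_{i-1}$. The next letter has size less than $|z_i|$
in the first and equals $z_i$ in the second, so the first has the higher rank.
Hence $\varphi(p)$ has higher rank than every other term. \qed

\smallskip
{\sc Proof of Theorem 1}.
By Lemma 1, $\varphi$ extends to a linear bijection $P\to U$.
By Lemma 2, $d\varphi^{-1} = \id+N$, where $N$ lowers the rank and is therefore locally nilpotent.
So $d$ is bijective, and
\begin{equation}\label{eq:R}
R = d^{-1} = \varphi^{-1}(\id - N + N^2 - \dots)
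\end{equation}
is an RB-operator of weight $\lambda$ by \S1.3.
We have $R(a) = \hat a$ for $a\in C$ and $R(w) = [w]$ for $[w]\in T$.
Hence the inclusion $C\subseteq U$ is a homomorphism, and $C$ generates $U$ as an RB-algebra.

Let $f$ be a homomorphism from $C$ to an RB-algebra $(Z,R')$ of weight $\lambda$.
The elements $f(a)$ and $f(\hat a) := R'f(a)$ satisfy the defining relations of $D$,
so $f$ extends to an algebra homomorphism $D\to Z$. Extend it to the free product $U$
by putting $f([w]) = R'f(w)$, by induction on size.
The elements $p\in P$ with $f(p) = R'f(d(p))$ form a subspace containing $\hat B\cup T$.
This subspace is a subalgebra: if it contains $p$ and $q$, then \eqref{eq:RB} in $Z$ gives
$$
f(pq) = R'f\big(p\,d(q) + d(p)q + \lambda d(p)d(q)\big) = R'f(d(pq)).
$$
So it equals $P$, that is, $fR = R'f$.
The extension is unique since $C$ generates $U$. \qed

\smallskip
{\bf Corollary 1} \cite{Gub}.
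For $\lambda\neq0$, the varieties $\RB_\lambda\As$ and $\post\As$ form a PBW-pair.

{\sc Proof}.
Here $E_0 = B$, so the set $W$ is the same for $C$ and for $\Ab C$.
Let $F_n'$ be spanned by the reduced words with at most $n$ occurrences of elements of $B$,
counted with or without hats and at all depths. Then $F_n'\subseteq F_n$ and $F_m'F_n'\subseteq F_{m+n}'$.
Neither $\varphi^{-1}$ nor $d$ increases the number of occurrences,
so $R(F_n')\subseteq F_n'$ by \eqref{eq:R}. Hence $F_n' = F_n$, and $W$ gives a base of $\gr U_{\RB}(C)$.

For $a,b\in C$, the products $ab$, $R(a)b$, $aR(b)$ vanish in $F_2/F_1$.
So there is a homomorphism of RB-algebras $U_{\RB}(\Ab C)\to\gr U_{\RB}(C)$ identical on $C$.
It sends each reduced word to the class of the same word, and so is an isomorphism. \qed

\smallskip
{\bf Remark 1}.
In the postassociative case, $W$ is obtained by substituting elements of $B$
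in all possible ways into a fixed family of multilinear monomials.
So $U_{\RB}(C)$ is a direct sum of tensor powers of $C$, naturally in $C$.
This recovers \cite[Theorem 1]{Dots}, in any characteristic.

{\bf Example}.
Let $C = \Bbbk e$ be the preassociative algebra with $e\succ e = e$, $e\prec e = 0$.
In $U_{\RB}(C)$ we have $e^2 = e(e\succ e) = (e\prec e)e = 0$.

{\bf Corollary 2} \cite{Gub}.
The varieties $\RB\As$ and $\pre\As$ do not form a PBW-pair.

{\sc Proof}.
In the Example, the RB-algebra $\gr U_{\RB}(C)$ is generated by an element of square zero.
So each of its quotients with $R=0$ has dimension at most one.
But $U_{\RB}(\Ab C)$ maps onto the infinite-dimensional algebra $x\Bbbk[x]$ with $R=0$. \qed

\section{The base of $E$-words in the universal enveloping Rota--Baxter algebra}

{\sc Definition} \cite{Gub}.
The set $E$ of {\it $E$-words} consists of the following formal expressions:

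1) the elements of $E_0$;

2) the {\it $R$-letters} $R(x)$, where $x\in E$;

3) the products of two or more factors, taken alternately from $E_0$ and from the $R$-letters,
in which an $R$-letter is right-good if it is the first factor, left-good if it is the last factor,
and semigood otherwise.

Here, with $a,b$ ranging over $B$, an $R$-letter is

\noindent--- {\it left-good} unless it has the form $R(b)$ or $R(bR(y))$;

\noindent--- {\it right-good} unless it has the form $R(b)$ or $R(R(y)b)$;

\noindent--- {\it good} if it is both left-good and right-good;

\noindent--- {\it semigood} if it is good or equals $R(aR(sb))$ with $s$ semigood.

\smallskip
{\bf Remark 2}.
In \cite{Gub} the last recursion is written out as a nested formula.
For a word with just one $R$-letter, the conditions printed there for the first and the last
$R$-letter overlap. We read them as the multiplication rules of \cite{Gub} do:
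$uR(x)$ requires a left-good letter, and $R(x)u$ a right-good one.

\smallskip
{\bf Theorem 2} \cite[Theorems 2 and 3]{Gub}.
For every preassociative or postassociative algebra $C$, the $E$-words are a linear base of $U_{\RB}(C)$.

\smallskip
We first discard the terms of lower size. Let $U_n$ be spanned by the reduced words of size at most $n$,
and let $\bar U = \bigoplus_n U_n/U_{n-1}$. By \eqref{eq:drop}, the algebra $\bar U$ has the base $W$,
and the product of two words is their concatenation if that is reduced, and zero otherwise.
By \eqref{eq:R}, $R(U_n) = P\cap U_{n+1}$. So $R$ induces a bijection of degree one from $\bar U$
onto the span $\bar P$ of the pure words. We still call it $R$. It satisfies $R(b)=\hat b$ and is an RB-operator
of weight zero, because the term $\lambda R(xy)$ of \eqref{eq:RB} has lower size.
Until the proof of Theorem 2, all expressions are evaluated in $\bar U$.
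The size of an $E$-word is the total number of elements of $E_0$ and symbols $R$ in it.

Let $P_l$, $P_r$, $P_s$ be the quotients of $\bar P$ by the span of the pure words
having a letter of $\hat B$ at the left end, at the right end, and at either end, respectively.
Cutting reduced words at their letters from $E_0$, we get
\begin{equation}\label{eq:cut}
\bar U = \bar P\oplus\bigoplus_{k\geq0}
(\Bbbk\oplus P_r)\otimes A\otimes(P_s\otimes A)^{\otimes k}\otimes(\Bbbk\oplus P_l).
\end{equation}
Cutting off a first or last letter from $\hat B$, we get
\begin{gather}
\ker(\bar P\to P_l) = \hat C\oplus(\hat C\otimes P_l),\qquad
\ker(\bar P\to P_r) = \hat C\oplus(P_r\otimes\hat C), \label{eq:ker1}\\
\ker(P_r\to P_s) = \hat C\otimes P_s,\qquad
\ker(P_l\to P_s) = P_s\otimes\hat C. \label{eq:ker2}
\end{gather}
All these identifications are given by multiplication. They are well defined
because any two simple letters have zero product in $\bar U$.

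Let $G_l$, $G_r$, $G$, $S$ be the sets of left-good, right-good, good and semigood $R$-letters.
By the Definition, $G\subseteq S\subseteq G_r$ and
\begin{gather}
R(E) = \hat B\sqcup R(BG_l)\sqcup G_l = \hat B\sqcup R(G_rB)\sqcup G_r, \label{eq:sets1}\\
G_r = G\sqcup R(BG_l),\qquad S = G\sqcup R(BR(SB)). \label{eq:sets2}
\end{gather}
Here $BG_l = \{bv\mid b\in B,\ v\in G_l\}$, and so on.
We say that a set of expressions is a base of a graded space {\it in size $n$} if its members
of size $n$ map bijectively onto a base of the $n$-th component.

{\bf Lemma 3}.
Suppose that $E$ is a base of $\bar U$ in size $n-1$. Let $b\in B$, and let $v$ be an $R$-letter of size $n-2$. Then
$$
\hat bv - R(bv)\in\Bbbk G_l,\qquad v\hat b - R(vb)\in\Bbbk G_r .
$$
If $v\in G_r$, then moreover $\hat bv - R(bv)\in\Bbbk G$.

{\sc Proof}.
The {\it shape} of a reduced word is obtained by replacing each maximal pure subword by a symbol $\bullet$.
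The shape of an $E$-word is obtained by replacing each factor that is an $R$-letter by $\bullet$.
Every $E$-word is a combination of reduced words of its own shape.
Hence, by the hypothesis, every reduced word of size $n-1$ is a combination of $E$-words of its own shape.
Note that $R(y)$ is left-good exactly when the shape of $y$ is not $a$ or $a\bullet$,
and right-good exactly when it is not $a$ or $\bullet a$, for any $a\in B$.

Let $v = R(x)$. By \eqref{eq:RB}, $\hat bv - R(bv) = R(\hat bx)$.
Left multiplication by $\hat b$ kills a reduced word beginning with a simple letter and preserves the shape
of any other. So $\hat bx$ is a combination of $E$-words of the same shape as $x$,
and it is zero if this shape is $a$ or $a\bullet$. This gives both claims about $\hat bv$.
The claim about $v\hat b - R(vb) = R(x\hat b)$ is symmetric. \qed

\smallskip
{\bf Lemma 4}.
The following statements hold in every size $n$:

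a) $G_l$ is a base of $P_l$, and $G_r$ is a base of $P_r$;

b) $S$ is a base of $P_s$;

c) $S\sqcup R(SB)$ is a base of $P_l$;

d) $E$ is a base of $\bar U$.

{\sc Proof}.
We use induction on $n$; for $n\leq0$ there is nothing to prove.
By d) in size $n-1$, Lemma 3 applies, and $R(E)$ is a base of $\bar P$ in size $n$.
Below, bases are meant in size $n$ unless another size is named.

a) By \eqref{eq:sets1} and Lemma 3, we may replace $R(bv)$ by $\hat bv$ in the base $R(E)$, for all $b\in B$, $v\in G_l$.
So $\hat B\sqcup\hat BG_l\sqcup G_l$ is a base of $\bar P$.
By \eqref{eq:ker1} and a) in size $n-2$, its part $\hat B\sqcup\hat BG_l$ is a base of $\ker(\bar P\to P_l)$.
Hence $G_l$ is a base of $P_l$. The argument for $G_r$ is symmetric.

b) By a) and c) in size $n-2$, both $BG_l$ and $BS\sqcup BR(SB)$ are bases of
$C\otimes P_l\subseteq\bar U$ in size $n-1$. Applying $R$ and using \eqref{eq:sets2},
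we see that $S\sqcup R(BS)$ is a base of $\Bbbk G_r$.
By the last claim of Lemma 3, we may replace each $R(bs)$ by $\hat bs$. Thus
\begin{equation}\label{eq:Gr}
S\sqcup\hat BS\ \mbox{ is a base of }\ \Bbbk G_r,
\end{equation}
and so, by a), of $P_r$. By \eqref{eq:ker2} and b) in size $n-2$, its part $\hat BS$
is a base of $\ker(P_r\to P_s)$. Hence $S$ is a base of $P_s$.

c) By \eqref{eq:ker2} and b) in sizes $n$ and $n-2$, the set $S\sqcup S\hat B$ is a base of $P_l$.
By Lemma 3 and \eqref{eq:Gr}, each difference $s\hat b - R(sb)$ lies in $\Bbbk S+\Bbbk\hat BS$,
and $\hat BS$ vanishes in $P_l$. So we may replace each $s\hat b$ by $R(sb)$.

d) In \eqref{eq:cut}, take the bases $R(E)$, $G_r$, $E_0$, $S$, $G_l$ of
$\bar P$, $P_r$, $A$, $P_s$, $P_l$, which are now available in all sizes up to $n$.
The resulting base of $\bar U$ consists exactly of the $E$-words. \qed

\smallskip
{\sc Proof of Theorem 2}.
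By Theorem 1, $U_{\RB}(C) = U$. The value in $U$ of an $E$-word of size $n$ lies in $U_n$,
and its class modulo $U_{n-1}$ is its value in $\bar U$.
By Lemma 4\,d), these classes form a base of $U_n/U_{n-1}$ for every $n$.
Since $U_0=0$ and $U=\bigcup_n U_n$, the $E$-words form a base of $U$. \qed

\begin{thebibliography}{99}

\bibitem{Aguiar}
M. Aguiar, Pre-Poisson algebras, Lett. Math. Phys. 54 (2000), 263--277.

\bibitem{BGN}
C. Bai, L. Guo, X. Ni, Relative Rota--Baxter operators and tridendriform algebras,
J. Algebra Appl. 12 (2013), 1350027.

\bibitem{Baxter}
G. Baxter, An analytic problem whose solution follows from a simple algebraic identity,
Pacific J. Math. 10 (1960), 731--742.

\bibitem{ChenMo}
Y. Chen, Q. Mo, Embedding dendriform dialgebra into its universal enveloping Rota--Baxter algebra,
arXiv:1005.2717.

\bibitem{Dots}
V. Dotsenko, Functorial PBW theorems for post-Lie algebras, arXiv:1903.04435.

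\bibitem{Fard}
K. Ebrahimi-Fard, Loday-type algebras and the Rota--Baxter relation,
Lett. Math. Phys. 61 (2002), 139--147.

\bibitem{FardGuo}
K. Ebrahimi-Fard, L. Guo, Rota--Baxter algebras and dendriform algebras,
J. Pure Appl. Algebra 212 (2008), 320--339.

\bibitem{Gub}
V. Gubarev, Universal enveloping associative Rota--Baxter algebras of preassociative
and postassociative algebra, J. Algebra 516 (2018), 298--328.
Our references are to the preprint arXiv:1708.00168.

\bibitem{GubUnital}
V. Gubarev, Rota--Baxter operators on unital algebras, arXiv:1805.00723.

\bibitem{GubKol}
V. Gubarev, P. Kolesnikov, Embedding of dendriform algebras into Rota--Baxter algebras,
Cent. Eur. J. Math. 11 (2013), 226--245.

\bibitem{Guo}
L. Guo, An Introduction to Rota--Baxter Algebra, International Press and Higher Education Press, 2012.

\bibitem{GuoKeigher}
L. Guo, W. Keigher, On differential Rota--Baxter algebras,
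J. Pure Appl. Algebra 212 (2008), 522--540.

\bibitem{Loday}
J.-L. Loday, Dialgebras, in: Dialgebras and Related Operads,
Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{LR98}
J.-L. Loday, M. Ronco, Hopf algebra of the planar binary trees,
Adv. Math. 139 (1998), 293--309.

\bibitem{LR04}
J.-L. Loday, M. Ronco, Trialgebras and families of polytopes,
Contemp. Math. 346 (2004), 369--398.

\bibitem{PBW}
A.A. Mikhalev, I.P. Shestakov, PBW-pairs of varieties of linear algebras,
Comm. Algebra 42 (2014), 667--687.

\end{thebibliography}

\end{document}
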